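# A short proof that a convex hypersurface in $\mathbb R^{2n}$ carries $n$ closed characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Wang proved that a compact strictly convex hypersurface in $\mathbb R^{2n}$, $n\ge2$, carries at least $\lfloor\frac{n+1}2\rfloor+1$ closed characteristics. We give a short proof that yields the sharp bound $n$, previously obtained by Floer theory. It also recovers Wang's bound for non-hyperbolic orbits. The main point is that a sublevel set of Clarke's dual functional can be contracted once the level rises by more than the shortest period. This reduces the index analysis to the shortest orbits.

## 1. Introduction

Let $\Sigma\subset\mathbb R^{2n}$ be a compact $C^2$ hypersurface bounding a strictly convex domain that contains the origin. Strict convexity means that the second fundamental form is definite. This is also its meaning in [W], where the Legendre transform of the Hamiltonian is $C^2$ away from $0$.

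Let $H$ be the positively $2$-homogeneous function equal to $1/2$ on $\Sigma$. Then $\nabla H(y)$ is the outward normal at $y\in\Sigma$, normalized by $\nabla H(y)\cdot y=1$. A *closed characteristic* is a periodic solution $y:\mathbb R\to\Sigma$ of
$$\dot y=J\nabla H(y),$$
where $J$ is the standard complex structure. We identify time translates, so distinct closed characteristics are geometrically distinct. If $y$ has minimal period $\tau$, then $y^k$ denotes $y$ regarded as a $k\tau$-periodic solution.

Put $D=-J\,d/ds$ and $A(s)=H''(y(s))$. The linearized equation along $y$ is
$$D\eta=A\eta. \tag{1}$$
Both $\dot y$ and, by homogeneity, $y$ solve it. The *multipliers* of $y$ are the eigenvalues of the time-$\tau$ map of (1). The orbit is *hyperbolic* if the multiplier $1$ has algebraic multiplicity two and no other multiplier has modulus one.

**Theorem.** *The hypersurface $\Sigma$ carries at least $n$ closed characteristics. If it carries only finitely many, then at least $2\lfloor n/2\rfloor$ of them are non-hyperbolic.*

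For $n\ge2$ we have $n\ge\lfloor\frac{n+1}2\rfloor+1$ and $2\lfloor\frac n2\rfloor\ge\lfloor\frac n2\rfloor+1$. So the Theorem contains both main results of Wang [W, Theorems 1.1 and 1.2]. The restriction $n\geq2$ is implicit there, since a plane convex curve is a single orbit.

### Previous results

Long and Zhu [LZ] proved the lower bound $\lfloor n/2\rfloor+1$. The bound $n$ was proved for $n=3$ by Wang, Hu and Long [WHL], and for $n=4$ by Wang [W8].

The proof in [W] builds on [LZ] and [WHL]. It needs symplectic normal forms, splitting numbers, Long's precise iteration formula, the common index jump theorem, and the proofs of the stability theorems of [LZ]. Ginzburg and Gürel [GG] and Duan and Liu [DL] extended Wang's bound to dynamically convex hypersurfaces. The proof in [GG] uses index recurrence and the theorem on symplectically degenerate maxima.

The best known result is due to Çineli, Ginzburg and Gürel [CGG]: every smooth dynamically convex hypersurface carries at least $n$ closed characteristics. Their proof uses filtered symplectic homology in all characteristics, the Floer-theoretic Smith inequality, a bound on boundary depth, and a refined index recurrence theorem. In that setting Floer theory also excludes hyperbolic orbits altogether when the number of orbits is finite [CGGM, DQ].

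### What is new

The contribution is the proof. For smooth $\Sigma$ the statement follows from the works just cited, and our argument does not cover all dynamically convex hypersurfaces.

We use none of the machinery listed above. Beyond elementary analysis, we quote only textbook finite-dimensional Morse theory (stated as (M1) and (M2) below), the Gysin sequence, and Dirichlet's approximation theorem.

Here is the argument. Let $\sigma$ be the shortest period, and choose $T=m\sigma$ close to a multiple of every minimal period. Each orbit has exactly one iterate with period near $T$. It therefore suffices to show that the Fadell–Rabinowitz index of the sublevel sets grows by at least $n$ across $T$.

Concatenation of loops shows that no cohomology class of positive degree survives a change of level larger than $\sigma$. Hence the index just below $T$ is determined by the $(m-1)$st iterate of a shortest orbit, and the index just above $T$ by the $(m+1)$st iterate of a shortest orbit. Shortest orbits are minimizers, so even when degenerate these iterates contribute only in their Morse indices. Counting roots of unity shows that the two Morse indices differ by at least $2n+2$.

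Several ingredients have known sources. The variational framework is that of Clarke [Cl] and Ekeland–Hofer [EH]. The use of a common recurrence time comes from [LZ]. Bounded persistence of homology and the local homology of iterates next to a recurrence both appear in [CGG]. Lemma 1 is an elementary counterpart of the boundary depth bound of [GS], combined with the equality of capacity and shortest period for convex domains [AK, I]. The new step is to use this *sharp* constant $\sigma$ to discard all orbits but the shortest.

**Standing assumptions.** We assume that $\Sigma$ has only finitely many closed characteristics $y_j$, with minimal periods $\tau_j$. There is at least one, for instance by minimizing the function $\psi$ of Lemma 2 for large $b$. Put $\sigma=\min_j\tau_j$, and call $y_j$ a *systole* if $\tau_j=\sigma$. Cohomology $\mathrm H^*$ has rational coefficients.

## 2. The dual functional and concatenation

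Let $G$ be the Legendre transform of $H$. It is positively $2$-homogeneous, and it is positive and $C^2$ away from $0$. We have $\nabla G=(\nabla H)^{-1}$ and $\gamma I\le G''\le\gamma^{-1}I$ for some $\gamma>0$.

Let $E$ be the space of $u\in L^2(\mathbb R/\mathbb Z,\mathbb R^{2n})$ with mean zero. The circle $S^1=\mathbb R/\mathbb Z$ acts on it by translation. It is the orthogonal sum of the spaces
$$E_l=\{e^{2\pi lsJ}\xi:\xi\in\mathbb R^{2n}\},\qquad l\neq0.$$
The compact self-adjoint operator $K=D^{-1}$ equals $1/(2\pi l)$ on $E_l$. For $t\ge0$ define
$$\mathcal A(u)=\tfrac12\langle Ku,u\rangle=\tfrac12\int_0^1u(s)\cdot J\Big(\int_0^su\Big)\,ds,$$
$$F_t(u)=\int_0^1G(u)\,ds-t\,\mathcal A(u),\qquad X_t=\{u\in E:F_t(u)<0\}.$$
The sets $X_t$ are invariant open cones. They increase with $t$, because $\mathcal A>0$ on them.

A point $u$ is critical for $F_t$ exactly when $x=\nabla G(u)$ differs from $tKu$ by a constant. This says that $x$ is a $1$-periodic solution of $Dx=t\nabla H(x)$. So, up to translation and positive scaling, the nonzero critical points of $F_t$ are
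$$u(s)=\nabla H(y(k\tau s)),\qquad k\tau=t, \tag{2}$$
one for each iterate $y^k$ of period $t$. By Euler's identity they satisfy $F_t(u)=0$, and hence $\mathcal A(u)>0$. In particular, $X_t\ne\emptyset$ for $t>\sigma$.

The formal Hessian at (2) is
$$Q(h)=\langle G''(u)h,h\rangle-t\langle Kh,h\rangle,\qquad h\in E.$$
We denote its Morse index by $\operatorname{ind}(y^k)$. Linearizing the preceding computation gives
$$\ker Q=\{\,s\mapsto(A\eta)(k\tau s)\;:\;\eta\text{ is a }k\tau\text{-periodic solution of (1)}\,\}. \tag{3}$$
This kernel contains $u$ and $\dot u$.

**Lemma 1.** *If $a>0$ and $t>a+\sigma$, then the inclusion $X_a\hookrightarrow X_t$ is null-homotopic (non-equivariantly).*

*Proof.* For an interval $I\subset[0,1]$ of length $\lambda>0$, let $u_I\in E$ be $u$ reparametrized affinely onto $I$ and extended by zero. The primitive $\int_0^su_I$ vanishes outside $I$. Therefore
$$F_t(u_I)=\lambda F_{\lambda t}(u),\qquad F_t(u_I+u'_{I'})=F_t(u_I)+F_t(u'_{I'})$$
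whenever $I$ and $I'$ have disjoint interiors.

First deform $u\in X_a$ through $u_{[0,\lambda]}$, with $\lambda$ decreasing from $1$ to $a/t$. This deformation is jointly continuous in $L^2$. It stays in $X_t$ because $\lambda t\ge a$.

Next fix $u'\in X_{t-a}$, which exists since $t-a>\sigma$, and continue along
$$\cos\phi\;u_{[0,a/t]}+\sin\phi\;u'_{[a/t,1]},\qquad0\le\phi\le\pi/2.$$
On this path $F_t$ equals
$$\tfrac at\cos^2\!\phi\;F_a(u)+\tfrac{t-a}t\sin^2\!\phi\;F_{t-a}(u')<0.$$
The endpoint does not depend on $u$. ∎

## 3. Morse theory

We first pass to finite dimensions by the usual reduction (cf. [EH]).

**Lemma 2.** *Fix a large $b>0$. There are a finite-dimensional invariant subspace $V\subset E$ with orthogonal projection $P$, an invariant open subset $M$ of the unit sphere of $V$, and an invariant $C^1$ function $\psi:M\to(0,b)$ with the following properties.*

(a) *For $t<b$ the set $\{\psi\le t\}$ is compact, and $u\mapsto Pu/\|Pu\|$ is an equivariant homotopy equivalence from $X_t$ to $M_t=\{\psi<t\}$.*

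(b) *The critical circles of $\psi$ correspond bijectively, by projecting (2), to the iterates $y^k$ with $k\tau<b$. The circle of $y^k$ has critical value $k\tau$ and isotropy group $\mathbb Z_k$.*

(c) *Near this circle $\psi$ is $C^2$. Extend $\psi$ to be $0$-homogeneous. Then its Hessian on $V$ has index $\operatorname{ind}(y^k)$ and kernel $P(\ker Q)$.*

*Proof.* Take $V=E_1\oplus\dots\oplus E_{l_0}$ with $2\pi l_0\gamma>b$, and let $W$ be its orthogonal complement in $E$. For $0\le t\le b$, the functional $F_t$ has Lipschitz gradient and is uniformly strongly convex on each fibre $v+W$. It therefore has a unique minimizer $u_t(v)$ on that fibre. The minimizer is locally Lipschitz in $(t,v)$, and it is equivariant and positively homogeneous in $v$. Consequently $f_t(v)=F_t(u_t(v))$ is $C^1$ in $(t,v)$, with
$$\nabla f_t(v)=\nabla F_t(u_t(v)),\qquad\partial_tf_t(v)=-\mathcal A(u_t(v)). \tag{4}$$

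For $v\ne0$, the function $t\mapsto f_t(v)$ is positive at $0$ and has negative derivative wherever it is nonpositive. On the cone $\{f_b<0\}$ it thus has a unique zero $\psi(v)\in(0,b)$. The function $\psi$ is $0$-homogeneous, and it is $C^1$ by the implicit function theorem. Let $M$ be the intersection of this cone with the unit sphere.

(a) On the unit sphere, $\{\psi\le t\}=\{f_t\le0\}$ and $\{\psi<t\}=\{f_t<0\}$. The projection $X_t\to\{f_t<0\}$ has convex fibres and the equivariant section $u_t$. This proves (a).

(b) By (4), $v$ is critical for $\psi$ with value $t$ exactly when $u_t(v)$ is a nonzero critical point of $F_t$. Every critical point $u$ of $F_t$ equals $u_t(Pu)$, and $u_t(0)=0$. So (b) follows from (2).

(c) Let $\Pi$ be the orthogonal projection of $L^2$ onto $W$. It differs from the identity by a projection onto a finite-dimensional space of trigonometric polynomials. The equation for $w=u_t(v)-v$ is
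$$\Pi\big(\nabla G(v+w)-tKw\big)=0.$$
The loop $u$ in (2) is continuous and nowhere zero. Near it, the left side is therefore a $C^1$ map $\mathbb R\times V\times(W\cap C^0)\to W\cap C^0$ for the supremum norm.

Its $w$-derivative $\Pi(G''(u)-tK)$ is coercive, hence invertible, on $W$. If this derivative sends $w\in W$ to a continuous function, then $G''(u)w$ is continuous, and so is $w$. Thus it is also invertible on $W\cap C^0$. By the implicit function theorem, $u_t(v)$ is locally $C^1$ with values in $C^0$. By (4), $f$ and $\psi$ are locally $C^2$.

At the critical point, the Hessian of $\psi$ is a positive multiple of that of $f_t$, which is the form $h\mapsto\min_{w\in W}Q(h+w)$. Since $Q$ is coercive on $W$, this form has the same index as $Q$ and has kernel $P(\ker Q)$. ∎

From now on, levels and periods are below $b$. By (a), we may identify the ordinary and equivariant cohomology of the sets $X_t$, and of pairs of them, with that of the sets $M_t$.

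Let $v$ lie on the critical circle of $y^k$. The *slice function* is $h\mapsto\psi(v+h)$, defined for small $h\in V$ orthogonal to $v$ and $\dot v$. It is $\mathbb Z_k$-invariant and has an isolated critical point at $0$, of index $\operatorname{ind}(y^k)$. Let $C^*(y^k)=\mathrm H^*(S,S\setminus\{0\})$ be its critical groups, where $S$ is the set of such $h$ with $\psi(v+h)\le\psi(v)$.

We use two standard facts of finite-dimensional Morse theory; see [GM1], [Ch, Chapter I] and [MW, Chapter 8].

**(M1) Deformation.** If $[a,a']$ contains no critical value, then $M_a\hookrightarrow M_{a'}$ is an equivariant homotopy equivalence. Let $c$ be a critical value and $U$ an invariant open neighbourhood of the critical circles at level $c$. For small $\delta>0$, the set $M_{c+\delta}$ deforms equivariantly into $M_{c-\delta}\cup U$, and
$$\mathrm H^*_{S^1}(M_{c+\delta},M_{c-\delta})\cong\bigoplus_{k\tau_j=c}C^*(y_j^k)^{\mathbb Z_k}.$$

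**(M2) Shifting.** Let $Z$ be the kernel of the Hessian of the slice function. For small $z\in Z$, let $g(z)\in Z^\perp$ be the unique small solution of $\partial_{Z^\perp}\psi(v+z+g(z))=0$, where $Z^\perp$ is taken in the slice. Then $C^*(y^k)$ equals the critical groups of $z\mapsto\psi(v+z+g(z))$, shifted up by $\operatorname{ind}(y^k)$. In particular, if this function has a local minimum at $0$, or if $Z=0$, then $C^d(y^k)=0$ for $d\ne\operatorname{ind}(y^k)$.

The next lemma is the iteration argument of Gromoll and Meyer [GM2] in its simplest case.

**Lemma 3.** *Let $y$ be a systole. Then $\operatorname{ind}(y)=0$. If no multiplier of $y$ other than $1$ is a $k$th root of unity, then $C^d(y^k)=0$ for $d\ne\operatorname{ind}(y^k)$.*

*Proof.* By Lemma 2(a), $\psi$ attains a minimum on the fixed set of $\mathbb Z_k$ in $M$. The gradient of $\psi$ is tangent to that set, so the minimum is a critical point of $\psi$. By Lemma 2(b), it is an iterate whose order is divisible by $k$. Thus $\psi\ge k\sigma$ on the fixed set. Taking $k=1$ shows that $y$ is a global minimum, so $\operatorname{ind}(y)=0$.

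Let $R$ be the time-$\sigma$ map of (1). The hypothesis makes $I+R+\dots+R^{k-1}$ invertible, so $\ker(R^k-I)=\ker(R-I)$. By (3) and Lemma 2(c), $\mathbb Z_k$ fixes $Z$ pointwise. By uniqueness it also fixes each $g(z)$. Hence
$$\psi(v+z+g(z))\ge k\sigma=\psi(v),$$
and (M2) applies. ∎

Let $\alpha\in\mathrm H^2_{S^1}(\mathrm{pt})$ be the Euler class. The Fadell–Rabinowitz index [FR] of $X_t$ is
$$N(t)=\min\{\nu\ge0:\alpha^\nu=0\text{ in }\mathrm H^*_{S^1}(X_t)\}.$$
It is nondecreasing in $t$ and positive for $t>\sigma$. It is finite because $S^1$ acts on the unit sphere of $V$ with finite isotropy groups. For an invariant pair we have the exact Gysin sequence
$$\mathrm H^d_{S^1}(X,Y)\to\mathrm H^d(X,Y)\to\mathrm H^{d-1}_{S^1}(X,Y)\xrightarrow{\ \alpha\ }\mathrm H^{d+1}_{S^1}(X,Y). \tag{5}$$

**Lemma 4.**

(a) *For $t>\sigma$ we have $\mathrm H^{2N(t)-1}(X_t)\ne0$.*

(b) *The function $N$ jumps only at critical values, and by at most one. If it jumps from $\nu$ to $\nu+1$ at $c$, then $C^{2\nu}(y_j^k)\ne0$ for some iterate with $k\tau_j=c$.*

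*Proof.* (a) The class $\alpha^{N(t)-1}$ is nonzero and is killed by $\alpha$. Apply (5) with $Y=\emptyset$.

(b) In (M1), take $U$ to be a disjoint union of tubular neighbourhoods of the critical circles. Their isotropy groups are finite, so $\alpha$ vanishes on $U$. If $\alpha^\nu$ vanishes on $M_{c-\delta}$, then $\alpha^{\nu+1}$ vanishes on $M_{c-\delta}\cup U$, and hence on $M_{c+\delta}$. If $N$ does jump from $\nu$ to $\nu+1$, then $\alpha^\nu$ lifts to a nonzero class in $\mathrm H^{2\nu}_{S^1}(M_{c+\delta},M_{c-\delta})$. Now use the direct sum in (M1). ∎

## 4. Bott's formula

The following facts are classical [B, E]. We include the proof.

**Lemma 5.** *For each closed characteristic $y$ there is a function $\beta_y:\mathbb R/\mathbb Z\to\mathbb Z_{\ge0}$ such that:*

(a) $\operatorname{ind}(y^k)=\sum_{l=0}^{k-1}\beta_y(l/k)$ *for all $k\geq1$;*

(b) *$\beta_y$ is constant near $\theta$ if $e^{2\pi i\theta}$ is not a multiplier;*

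(c) *$\beta_y(\theta)\ge n+1$ for small $\theta\ne0$.*

*Moreover, if $y$ is hyperbolic, then $\operatorname{ind}(y^k)\equiv-(n+1)\pmod k$.*

*Proof.* The Hermitian matrix $B=-(2\pi i/\tau)J$ has signature $(n,n)$. Put $D_\theta=D+\theta B$. On $W^{1,2}(\mathbb R/\tau\mathbb Z,\mathbb C^{2n})$ consider the Hermitian form
$$q_\theta(w)=\langle A^{-1}D_\theta w-w,\;D_\theta w\rangle_{L^2}.$$
It is a coercive form plus a compact one. Let $\beta_y(\theta)$ be its index. Multiplication by $e^{2\pi i\theta s/\tau}$ intertwines $D_\theta$ with $D$, so $\beta_y$ is $1$-periodic.

(a) Every $h\in E$ can be written as $h(s)=(D\zeta)(k\tau s)$ with $\zeta$ of period $k\tau$. Then
$$k\tau\,Q(h)=\int_0^{k\tau}(A^{-1}D\zeta-\zeta)\cdot D\zeta\,ds.$$
Complexify this form. It is invariant under translation by $\tau$, so the eigenspaces of that translation are orthogonal for it. The $l$th eigenspace consists of the functions $\zeta=e^{2\pi ils/(k\tau)}w$ with $w$ of period $\tau$. On it the form equals $k\,q_{l/k}(w)$. Adding the indices gives (a).

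(b) Since $1$ is a multiplier, $\theta\notin\mathbb Z$, and so $D_\theta$ maps onto $L^2$. Thus $w\in\ker q_\theta$ means $D_\theta w=Aw$. Equivalently, $e^{2\pi i\theta s/\tau}w$ solves (1). As $e^{2\pi i\theta}$ is not a multiplier, $w=0$. So $q_\theta$ is nondegenerate and its index is locally constant.

(c) We have $w\in\ker q_0$ exactly when $A^{-1}Dw-w$ is constant. Equivalently, $w=\xi+\eta$ with $\xi\in\mathbb C^{2n}$ constant and $\eta$ a $\tau$-periodic solution of (1). This decomposition is unique because $A$ is invertible. Using $A^{-1}Dw=\eta$, we obtain
$$q_\theta(\xi+\eta)=\theta\big(\langle B\eta,\eta\rangle-\langle B\xi,\xi\rangle\big)+\theta^2\langle A^{-1}Bw,Bw\rangle. \tag{6}$$

Restrict $\eta$ to the complex span of $y$ and $\dot y$. In this basis the form $\langle B\eta,\eta\rangle$ has zero diagonal. Its off-diagonal entries are nonzero, because $Jy\cdot\dot y=y\cdot\nabla H(y)=1$. So it has signature $(1,1)$. The coefficient of $\theta$ in (6) therefore has signature $(n+1,n+1)$ on a subspace of $\ker q_0$ of dimension $2n+2$. This proves (c) for both signs of $\theta$.

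If $y$ is hyperbolic, that subspace is all of $\ker q_0$. First-order perturbation then gives $\beta_y(\theta)=\beta_y(0)+n+1$ for small $\theta\ne0$. By (b), the same holds for all $\theta\notin\mathbb Z$. By (a), $\operatorname{ind}(y^k)=k\beta_y(0)+(k-1)(n+1)$. ∎

## 5. Proof of the Theorem

**Step 1. Choice of a recurrence time.** Choose $0<\varepsilon<\sigma/4$ so that no period $k\tau_j$ lies in $(\sigma,\sigma+3\varepsilon]$. Choose a partition
$$0=\theta_0<\theta_1<\dots<\theta_r=1,\qquad r\ge2,$$
containing every $\theta\in[0,1]$ for which $e^{2\pi i\theta}$ is a multiplier of some systole. For a systole $y$, the function $\beta_y$ is constant on each open interval of the partition. Let $\Delta_y$ be the sum of its values on the first and last intervals. By Lemma 5(c),
$$\Delta_y\ge2n+2.$$

Fix an even integer $L$ larger than every $\Delta_y$. Fix $\delta>0$ smaller than $\theta_1$, than $1-\theta_{r-1}$, and than every $\varepsilon/\tau_j$. By Dirichlet's theorem there is an integer $m\ge1$ such that all the numbers $m\theta_\ell$ and $m\sigma/\tau_j$ lie within $\delta$ of $L\mathbb Z$. Put $T=m\sigma$. Then there are $p_\ell,m_j\in L\mathbb Z$ with
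$$|m\theta_\ell-p_\ell|<\delta,\qquad|m_j\tau_j-T|<\varepsilon.$$
Here $p_0=0$ and $p_r=m$, so $m\ge L>4$. Set
$$a_1=T-\sigma-2\varepsilon,\quad a_2=T-\varepsilon,\quad a_3=T+\varepsilon,\quad a_4=T+\sigma+2\varepsilon,$$
and use Lemma 2 with some $b>a_4$.

Suppose $k\tau_j\in[a_1,a_4]$. Then $|k-m_j|\tau_j<\sigma+3\varepsilon$, so $|k-m_j|\tau_j$ is $0$ or $\sigma$. In the second case $y_j$ is a systole and $m_j=m$. The iterates with period in $[a_1,a_4]$ are therefore exactly:

- the $(m-1)$st iterates of the systoles, at level $T-\sigma\in(a_1,a_2)$;
- one iterate $y_j^{m_j}$ of each closed characteristic, at a level in $(a_2,a_3)$;
- the $(m+1)$st iterates of the systoles, at level $T+\sigma\in(a_3,a_4)$.

**Step 2. The iterates of a systole.** For $0<\ell<r$, the choice of $\delta$ gives
$$p_\ell-1<(m-1)\theta_\ell<p_\ell<(m+1)\theta_\ell<p_\ell+1. \tag{7}$$
In particular, $(m\pm1)\theta_\ell$ is not an integer. So Lemma 3 applies to $y^{m\pm1}$ for every systole $y$.

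By (7), each interval $(\theta_{\ell-1},\theta_\ell)$, $1\le\ell\le r$, contains exactly $p_\ell-p_{\ell-1}$ multiples of $1/(m+1)$. It contains the same number of multiples of $1/(m-1)$, except that the first and last intervals each contain one fewer. All $p_\ell$ are divisible by $L$, and $\beta_y(0)=\operatorname{ind}(y)=0$. Lemma 5(a) therefore gives
$$\operatorname{ind}(y^{m+1})\equiv0,\qquad\operatorname{ind}(y^{m-1})\equiv-\Delta_y\pmod L. \tag{8}$$

**Step 3. The index $N$ grows by at least $n$ across $T$.** Put $N_-=N(a_2)$ and $N_+=N(a_3)$, so that $1\le N_-\le N_+$. By Lemma 4(a),
$$\mathrm H^{2N_--1}(X_{a_2})\ne0,\qquad\mathrm H^{2N_+-1}(X_{a_3})\ne0.$$
Since $a_2-a_1=a_4-a_3>\sigma$, Lemma 1 shows that $X_{a_1}\hookrightarrow X_{a_2}$ and $X_{a_3}\hookrightarrow X_{a_4}$ are null-homotopic. The exact sequences of these two pairs give
$$\mathrm H^{2N_--1}(X_{a_2},X_{a_1})\ne0,\qquad\mathrm H^{2N_+}(X_{a_4},X_{a_3})\ne0.$$

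By (5), a pair with nonzero cohomology in degree $d$ has nonzero equivariant cohomology in degree $d-1$ or $d$. By Step 1, (M1) and Lemma 3, there are thus systoles $y$ and $y'$ with
$$\operatorname{ind}(y^{m-1})\in\{2N_--2,\;2N_--1\},\qquad\operatorname{ind}\big((y')^{m+1}\big)\in\{2N_+-1,\;2N_+\}.$$
Hence
$$0\le\operatorname{ind}\big((y')^{m+1}\big)-\operatorname{ind}(y^{m-1})\le2(N_+-N_-)+2.$$
By (8), the middle term is congruent to $\Delta_y$ modulo $L$. It is nonnegative and $0<\Delta_y<L$, so it is at least $\Delta_y\ge2n+2$. Therefore
$$N_+-N_-\ge n.$$

By Lemma 4(b), the interval $(a_2,a_3)$ contains at least $n$ distinct critical values. By Step 1, each closed characteristic contributes only one. So there are at least $n$ closed characteristics.

**Step 4. Non-hyperbolic orbits.** More precisely, for each $\nu=N_-,\dots,N_-+n-1$, Lemma 4(b) gives an orbit $y_j$ such that $N$ jumps from $\nu$ to $\nu+1$ at $m_j\tau_j$ and $C^{2\nu}(y_j^{m_j})\ne0$. These $n$ orbits are distinct.

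Suppose such a $y_j$ is hyperbolic. By (3), $\ker Q$ is then spanned by $u$ and $\dot u$, so $Z=0$ in (M2). Since $L$ divides $m_j$, Lemma 5 gives
$$2\nu=\operatorname{ind}(y_j^{m_j})\equiv-(n+1)\pmod L.$$
As $L$ is even, this is impossible when $n$ is even. As $L>2n$, it holds for at most one of our $n$ values of $\nu$ when $n$ is odd. So at least $2\lfloor n/2\rfloor$ of the orbits are non-hyperbolic. ∎
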